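\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\GN}{\mathcal G_{\mathbb N}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Data complexity for nonlinear equations]{Polynomial data complexity of
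operator learning for nonlinear elliptic and parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many input-output pairs are needed to learn the solution operator
of an unknown nonlinear equation to accuracy $\eps$. For general Lipschitz
operators this number is exponential in a power of $1/\eps$. We prove that one
fixed list of $\eps^{-\mathcal O(1)}$ inputs suffices, uniformly over a H\"older
ball of sources, for strongly monotone equations in divergence form, for fully
nonlinear uniformly elliptic equations, and for their parabolic counterparts.
The nonlinearity is only Lipschitz continuous, and the bounds use no regularity
of the medium. The learned operator is an explicit ReLU DeepONet whose branch
unrolls a local iteration. In the elliptic case, $c\,\eps^{-(d+1)}$ pairs are
necessary in dimension $d$.
\end{abstract}
\maketitle

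\section{Introduction}

Neural operators such as DeepONets \cite{CC95,Lu21} are trained on pairs of
inputs and solutions of a differential equation, and they then predict the
solution for new inputs. They are especially useful when the equation is unknown
or when the medium is too fine to be resolved again and again. Each training
pair then costs an experiment or a large computation. The number of pairs needed
for accuracy $\eps$ is called the data complexity.

For linear elliptic equations the data complexity is small. An algebraic bound
was proved in \cite{BT23}. In \cite{SO24} it was shown that
$\mathcal O(\log^{d+1}(1/\eps))$ prescribed sources suffice in the self-adjoint
case, and in \cite{BHT23} a polylogarithmic bound was obtained for random sources
in three dimensions. The last two bounds hold in the operator norm and for bounded
measurable coefficients. Learning without the adjoint is studied in
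\cite{BHOT24,GO26}, and learning from noisy data in \cite{CS26}. All these
arguments depend on superposition.

For nonlinear equations the available bounds come from general classes of
operators. If the operator is only known to be Lipschitz continuous or finitely
differentiable, the data complexity is exponential in a power of $1/\eps$
\cite{KLM24}. Algebraic rates hold for holomorphic operators \cite{ADM24,HWZ26},
but a Bellman equation, or a material law with a kink, does not give a
holomorphic operator. Algebraic rates in the mean square also hold for operators
that small networks approximate well \cite{KLM24}. That assumption gives no
algebraic rate uniformly over the inputs \cite{GLT25}. To our knowledge, the
nonlinear counterpart of \cite{BT23,SO24,BHT23} has therefore remained open (see
the discussion in \cite[Section 1.2]{SO24}):
\begin{quote}
Can the solution operator of an unknown nonlinear uniformly elliptic equation,
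in an arbitrarily rough medium, be learned from polynomially many pairs?
\end{quote}

In this work we show that it can. The training inputs are fixed in advance, the
solutions are measured at polynomially many points with polynomially small noise,
and the error is uniform over the test inputs. The same method works for parabolic
equations, and it gives a distribution-free bound when the training inputs cannot
be chosen. We also show that polylogarithmic bounds, as in the linear theory, are
impossible.

Our starting point is an idea of Deng, Shin, Lu, Zhang and Karniadakis
\cite{DSLZK21}. For known linear advection-diffusion equations, they unroll a
solver based on the Sherman--Morrison formula into a branch network. Each output
of each step depends on a bounded number of inputs. The network is thus a blessed
representation in the sense of \cite{MP16}, and the number of sensors does not
enter the exponent of its size. We apply this idea to data: if each step of a
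solver is a table of polynomial length, the table can be filled in from
observations. The difficulty is that a rough medium has no consistent scheme with
a bounded stencil that is known in advance. Our stencils contain polynomially
many points, so that a full table would be exponentially long. We prove that
solutions show only polynomially many patterns on a stencil, as if it had a
bounded number of points. We also prove that one list of sources produces all
these patterns, whatever the equation is.

Several ingredients have precedents. Dictionaries of local solutions were combined
with a Schwarz iteration for nonlinear multiscale equations in \cite{CLLW22},
which is the closest algorithm that we know. The small number of patterns is a
nonlinear relative of the finite-dimensionality results in \cite{CM97,BH03}. Our
iteration is a monotone scheme in the sense of \cite{BS91}. Its formula is modelled
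on McShane's extension \cite{McS34} and on min-max representations of operators
with a comparison principle \cite{GS19}, and testing on balls of a fixed radius
goes back to \cite{CS08}. The feedback term in our main proof resembles the
nudging used in data assimilation \cite{AOT14}.

Section \ref{sec:main} states the main results. Section \ref{sec:network} defines
the network and bounds its error for general training data, and Section
\ref{sec:design} constructs the training inputs. The proofs are collected in
Section \ref{sec:proofs}, and the appendices contain the linear estimates on which
they rest.

\section{Main results}\label{sec:main}

Let $\Omega\subset\Real^d$, $d\ge2$, be a bounded Lipschitz domain, and fix
$\Lambda\ge2$ and $0<\beta\le1$. Unless stated otherwise, constants are positive
and depend only on $d,\Omega,\Lambda,\beta$. We write $\norm{\cdot}_D$ for the
supremum norm on $D$, and we omit $D$ when $D=\Ob$. We put
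$s^\pm=\max\{\pm s,0\}$. The test inputs form the set
\[
\cK=\{f\in C(\Ob):\ \norm f\le1,\ |f(x)-f(y)|\le|x-y|^\beta\ \text{for all }x,y\}.
\]
A DeepONet with sensors on a grid $\Omega_h\subset\Omega$ has the form
\begin{equation}\label{eq:don}
\GN(f)(y)=\sum_{x\in\Omega_h}
\underbrace{v\big(x;f|_{\Omega_h}\big)}_{\text{branch}}\
\underbrace{\phi_x(y)}_{\text{trunk}},
\end{equation}
where the branches and trunks are ReLU networks and the branches share their
hidden layers. Its size is the number of nonzero weights and biases.

We consider two types of equations in $\Omega$, with $u=0$ on $\partial\Omega$.
The first is
\begin{equation}\label{eq:div}
-\dv a(x,\nabla u)+b(x,u,\nabla u)=f.
\end{equation}
Here $a(x,p)$ and $b(x,s,p)$ are measurable in $x$, are $\Lambda$-Lipschitz in
$p$ and in $s$, and vanish at $(s,p)=0$. Moreover, $b$ is nondecreasing in $s$, and
$(a(x,p)-a(x,p'))\cdot(p-p')\ge\Lambda^{-1}|p-p'|^2$. The second is
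\begin{equation}\label{eq:nondiv}
F(x,u,\nabla u,D^2u)=f.
\end{equation}
Let $\cP^-(X)$ and $\cP^+(X)$ be the minimum and maximum of $-\tr(AX)$ over
symmetric matrices with $\Lambda^{-1}I\le A\le\Lambda I$. We assume that $F$ is
continuous, that $F(x,0,0,0)=0$, and that
\begin{equation}\label{eq:structure}
F(x,s,p,X)-F(x,s',p',X')\ge\cP^-(X-X')-\Lambda|p-p'|-\Lambda(s-s')^-.
\end{equation}
We also assume that \eqref{eq:nondiv} satisfies the comparison principle for
viscosity solutions on balls, for every continuous $f$. This holds for Bellman and
Isaacs operators with equi-Lipschitz coefficients, however large their Lipschitz
constant is \cite{IL90}. No modulus of continuity in $x$ enters our estimates.

Both problems are solvable for $f\in C(\Ob)$. For \eqref{eq:div} this follows
from the Leray--Schauder theorem and the maximum principle, and for
\eqref{eq:nondiv} see \cite{CKLS99}. The operator to be learned is
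$\cG:f\mapsto u$.

\subsection{Framework of analysis}
We use one property of these equations: the difference of two solutions solves a
uniformly elliptic problem.

\begin{defn}\label{def:class}
Let $w,g\in C(\Ob)$ with $w=0$ on $\partial\Omega$. The pair $(w,g)$ is
\emph{admissible} if one of the following holds in $\Omega$.
\begin{enumerate}[(a)]
\item $w\in H^1_0(\Omega)$ is a weak solution of
$-\dv(A\nabla w)+\mathbf b\cdot\nabla w+\sigma w=g$ for some measurable
coefficients with $\xi\cdot A\xi\ge\Lambda^{-1}|\xi|^2$,
$|A|\le\Lambda$, $|\mathbf b|\le\Lambda$ and $0\le\sigma\le\Lambda$.
\item In the viscosity sense,
\[
\cP^-(D^2w)-\Lambda|\nabla w|-\Lambda w^-\le g\le
\cP^+(D^2w)+\Lambda|\nabla w|+\Lambda w^+.
\]
\end{enumerate}
The class $\cE$ consists of the maps $\cG:C(\Ob)\to C(\Ob)$ with $\cG(0)=0$ such
that $(\cG(f)-\cG(f'),f-f')$ is admissible for all $f,f'$.
\end{defn}

If $(w,g)$ is admissible, then so is $(\lambda w,\lambda g)$ for every real
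$\lambda$.

\begin{lem}\label{lem:member}
The solution operators of \eqref{eq:div} and \eqref{eq:nondiv} belong to $\cE$.
\end{lem}

The analysis has two parts. First, the network is accurate at $f$ if, on each
ball of a small radius $r$, some training pair agrees with $(f,\cG(f))$ to order
$r^\beta$ in the input and $r^{2+\beta}$ in the output. Different balls may use
different pairs. Second, $r^{-\mathcal O(1)}$ pairs provide such local matches
for all $f\in\cK$.

\subsection{Elliptic equations with prescribed inputs}

\begin{thm}[\textbf{Uniform error from polynomially many pairs}]\label{thm:main}
There are constants $C$ and $q$ with the following property. For each
$\eps\in(0,1)$ there are $N\le C\eps^{-q}$ inputs $f_1,\dots,f_N\in C\cK$, a grid
$\Omega_h$ of at most $C\eps^{-q}$ points, and a tolerance $\eta\ge\eps^q/C$ such
that, for every $\cG\in\cE$ and all measurements $y_k$ with
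\begin{equation}\label{eq:noise}
\norm{y_k-\cG(f_k)}_{\Omega_h}\le\eta,\qquad k=1,\dots,N,
\end{equation}
the DeepONet of Section \ref{sec:network} has size at most $C\eps^{-q}$ and
satisfies
\[
\sup_{f\in\cK}\norm{\cG(f)-\GN(f)}\le\eps.
\]
\end{thm}

The inputs, the architecture and the weights do not depend on $\cG$. The
measurements enter only through the biases, and no optimization problem has to be
solved.

\begin{rem}[Square integrable sources]
The linear results in \cite{SO24,BHT23} are uniform over the unit ball of $L^2$.
The same holds here, with the error in $L^2$, for \eqref{eq:div} with $b$
independent of $p$. In that case monotonicity gives
$\norm{\cG(f)-\cG(f')}_{H^1}\le C\norm{f-f'}_{H^{-1}}$. Mollifying a unit vector
of $L^2$ at scale $\eps$ changes it by at most $C\eps$ in $H^{-1}$ and places it
in $\lambda\cK$, where $\lambda=C\eps^{-1-d/2}$. It remains to apply Theorem
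\ref{thm:main} to $\lambda^{-1}\cG(\lambda\,\cdot)\in\cE$ with accuracy
$\eps/\lambda$.
\end{rem}

\subsection{Elliptic equations with arbitrary inputs}
The same network also learns from inputs that we do not control.

\begin{thm}[\textbf{Arbitrary and random inputs}]\label{thm:random}
Let $\cG\in\cE$ and $\eps\in(0,1)$, and take $\Omega_h$ and $\eta$ from Theorem
\ref{thm:main}. Given $f_1,f_2,\ldots\in\cK$ and measurements satisfying
\eqref{eq:noise}, let $\GN^{N}$ be the network built from the first $N$ pairs, and
put $e_N=\norm{\cG(f_{N+1})-\GN^N(f_{N+1})}$.
\begin{enumerate}[(i)]
\item For every such sequence, $e_N>\eps$ for at most $C\eps^{-q}$ values of $N$.
\item If the inputs are drawn independently from any Borel probability measure on
$\cK$, then $e_N\le\eps$ with probability at least $1-C\eps^{-q}/N$.
\end{enumerate}
\end{thm}

\subsection{A lower bound}

\begin{thm}[\textbf{Polynomially many pairs are necessary}]\label{thm:lower}
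Consider a deterministic method that chooses $N\ge1$ inputs in $C(\Ob)$, possibly
adaptively, observes the solutions exactly on all of $\Omega$, and returns a map
$\widehat\cG$. There is an equation \eqref{eq:div} with $a(x,p)=p$ for which
\[
\sup_{f\in\cK}\Vert\cG(f)-\widehat\cG(f)\Vert\ge cN^{-1/(d+1)}.
\]
\end{thm}

Together, Theorems \ref{thm:main} and \ref{thm:lower} show that the data
complexity of $\cE$ is $\eps^{-\Theta(1)}$.

\subsection{Parabolic equations}\label{ssec:parabolic}
Let $\Omega'$ be a bounded Lipschitz domain and let $\Omega=\Omega'\times(0,T]$.
In this setting $\partial\Omega$ denotes the parabolic boundary
$\Ob\setminus\Omega$. Distances, including those in the definition of $\cK$, are
measured by $|(x',t)|=\max\{|x'|,|t|^{1/2}\}$. We add $\partial_tu$ to the
left-hand sides of \eqref{eq:div} and \eqref{eq:nondiv}, and we let $a,b,F$ depend
on $t$ as they do on $x'$. The comparison principle is assumed on cylinders. In
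Definition \ref{def:class} we add $\partial_tw$ to each differential expression,
and weak solutions lie in $L^2(0,T;H^1_0(\Omega'))$.

\begin{thm}[\textbf{Parabolic equations}]\label{thm:parabolic}
Lemma \ref{lem:member} and Theorems \ref{thm:main} and \ref{thm:random} hold in
this setting.
\end{thm}

\section{Error of the learned operator: general training data}\label{sec:network}

We write $B(x,R)=\{y\in\Ob:|y-x|\le R\}$, and we call this ball \emph{interior}
if it does not meet $\partial\Omega$. The following estimates are classical; see
Appendix \ref{app:elliptic}.

\begin{lem}\label{lem:classical}
There are constants $C_0\ge1$, $c_0$ and $\alpha\in(0,1)$ such that every
admissible pair $(w,g)$ has the following properties.
\begin{enumerate}[(i)]
\item If $U$ is open in $\Omega$, then
$\sup_Uw\le\sup_{\overline U\setminus U}w^++C_0(\diam U)^2\sup_Ug^+$.
\item If $x\in\Ob$, $R>0$ and $y,y'\in B(x,R)$, then
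\[
|w(y)-w(y')|\le C_0\big(|y-y'|/R\big)^\alpha
\big(\norm w_{B(x,2R)}+R^2\norm g_{B(x,2R)}\big).
\]
\item Let $B(x,R)$ be interior, $m\in\Real$ and $\kappa\ge0$. If $w\le m$ and
$g+\Lambda m^-\le-\kappa$ on $B(x,R)$, then $w(x)\le m-c_0\kappa R^2$.
\end{enumerate}
\end{lem}

Parts (i) and (ii) imply that every $\cG\in\cE$ satisfies
\begin{equation}\label{eq:lip}
\norm{\cG(f)-\cG(f')}_{C^\alpha(\Ob)}\le C\norm{f-f'}.
\end{equation}

We now define the network. For a small $r>0$, put
\begin{equation}\label{eq:parameters}
h=r^{3/\alpha},\qquad\Omega_h=\Omega\cap h\mathbb Z^d,\qquad\eta=r^3,\qquad
\delta=r^{2+\beta/2},\qquad n=\lceil4/(r\delta)\rceil.
\end{equation}
Let $I$ be the set of $x\in\Omega_h$ for which $B(x,2r)$ is interior. The stencil
of $x\in I$ is $B_h(x)=B(x,2r)\cap\Omega_h$. Given training data $(f_k,y_k)$, an
input $f$ and a grid function $v$, set
\[
m_k(x)=\max_{B_h(x)}(v-y_k),\qquad d_k(x)=\max_{B_h(x)}|f-f_k|.
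\]
One step of the iteration is
\begin{equation}\label{eq:scheme}
(Sv)(x)=\min_{1\le k\le N}\Big\{y_k(x)+m_k(x)+r^2m_k(x)^-+r^2d_k(x)\Big\}-\delta,
\qquad x\in I,
\end{equation}
with $(Sv)(x)=0$ for $x\in\Omega_h\setminus I$. The first two terms in the braces
shift the $k$-th observed solution until it touches $v$ from above on the stencil.
The other two penalize a downward shift and a mismatch of the sources.

The branch in \eqref{eq:don} is $v=S^nv_0$, where $v_0\equiv1/r$. The trunk
$\phi_x$ is the piecewise linear nodal basis function at $x$ for the standard
triangulation of the grid. It is a ReLU network of bounded size \cite{HLXZ20}.

\begin{defn}
Let $M\ge1$. An input $f$ is \emph{$M$-covered} by $f_1,\dots,f_N$ if for every
$x\in I$ there is an index $k$ such that
\begin{equation}\label{eq:covered}
\norm{f-f_k}_{B(x,2r)}\le Mr^\beta,\qquad
\norm{\cG(f)-\cG(f_k)}_{B(x,2r)}\le Mr^{2+\beta}.
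\end{equation}
\end{defn}

\begin{thm}\label{thm:network}
For every $M\ge1$ there are $r_M>0$ and $C_M$ such that the following holds for
$r\le r_M$. Let $\cG\in\cE$ and $f_1,\dots,f_N\in M\cK$, and assume
\eqref{eq:noise}. If $f\in\cK$ is $M$-covered, then
\[
\norm{\cG(f)-\GN(f)}\le C_M\big(r^\alpha+r^{\beta/2}\big).
\]
\end{thm}

\begin{rem}[Complexity]\label{rem:size}
A maximum or minimum of $\ell$ numbers is a ReLU network of size
$\mathcal O(\ell)$ and depth $\mathcal O(\log\ell)$. Hence one step
\eqref{eq:scheme} has size $\mathcal O(N|\Omega_h|^2)$, including the neurons
that carry $f|_{\Omega_h}$ forward. The whole DeepONet has size
$\mathcal O(nN|\Omega_h|^2)$, which is $Nr^{-\mathcal O(1)}$.
\end{rem}

\section{Training inputs for nonlinear elliptic equations}\label{sec:design}

We imitate a given solution near a point $x_0\in\Ob$ by placing sources on a
sequence of shrinking annuli. Each annulus improves the match at the next scale,
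and only boundedly many choices of source are needed on it.

Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[3/8,5/8]$
and vanishes outside $(1/4,3/4)$. Write $\chi_\rho(x)=\chi(|x-x_0|/\rho)$ and
$\rho_j=4^{-j}$.

\subsection{Compensation of rounding errors}
A source of size $\lambda$ on a ball of radius $\rho$ can change the solution by
much more than $\lambda\rho^2$. This happens already for the Laplacian in the
plane. We remove the excess with one real parameter, placed at the next smaller
scale.

\begin{lem}\label{lem:round}
There is a constant $\theta>0$ with the following property. Let $\cG\in\cE$,
$\psi,e\in C(\Ob)$, $x_0\in\Ob$, $0<\rho\le1$ and $\lambda>0$. If
$\norm e\le\theta\lambda$ and $e$ vanishes outside $B(x_0,\rho)$, then for some
$\tau\in[-1,1]$,
\[
\norm{\cG(\psi+e+\tau\lambda\chi_{\rho/4})-\cG(\psi)}\le\lambda\rho^2.
\]
\end{lem}

The parameter $\tau$ is itself rounded at the next scale. Thus the number of real
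parameters does not grow with the number of scales.

\subsection{Sources on shrinking annuli}

\begin{thm}\label{thm:tree}
There are a constant $M_0$ and a finite set $\Gamma$ of Lipschitz functions
supported in $\{1/4\le|y|\le3/4\}$, both independent of $\cG$, with the following
property. For all $\cG\in\cE$, $f\in\cK$, $x_0\in\Ob$ and $j\ge0$, there are
$\gamma_0,\dots,\gamma_{j-1}\in\Gamma$ and $\tau\in[-1,1]$ such that the source
\begin{equation}\label{eq:tree}
\psi_j(x)=f(x_0)+\sum_{i<j}\rho_i^\beta\gamma_i\Big(\frac{x-x_0}{\rho_i}\Big)
+\tau\rho_j^\beta\chi_{\rho_j}(x)
\end{equation}
satisfies
\begin{equation}\label{eq:match}
\norm{\cG(\psi_j)-\cG(f)}_{B(x_0,\rho_j)}\le M_0\rho_j^{2+\beta}.
\end{equation}
\end{thm}

The sum in \eqref{eq:tree} vanishes on $B(x_0,\rho_j)$. Therefore
\begin{equation}\label{eq:sourcematch}
\norm{\psi_j-f}_{B(x_0,\rho_j)}\le2\rho_j^\beta.
\end{equation}
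Let $X_r$ be a maximal $r$-separated subset of $\Ob$.

\begin{cor}\label{cor:design}
There is a constant $M_1\ge1$ such that for each $r\in(0,1/3]$ there is a set
$\cF_r\subset M_1\cK$ of at most $r^{-C}$ functions with the following property.
For all $\cG\in\cE$, $f\in\cK$ and $x_0\in X_r$, some $f'\in\cF_r$ satisfies
\begin{equation}\label{eq:label}
\norm{f-f'}_{B(x_0,3r)}\le M_1r^\beta,\qquad
\norm{\cG(f)-\cG(f')}_{B(x_0,3r)}\le M_1r^{2+\beta}.
\end{equation}
\end{cor}

\subsection{Concluding remarks}
The rounded measurements in Theorem \ref{thm:main} consist of
$\eps^{-\mathcal O(1)}$ bits. Hence $\cE$ has polynomial metric entropy for the
uniform distance on $\cK$, although the equations may contain arbitrarily many
scales.

We do not determine the optimal exponent. Our $q$ depends on $\Lambda$ through
$\alpha$ and $|\Gamma|$, and it is far too large for computation. The prescribed
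training inputs lie in a fixed multiple of $\cK$, not necessarily in $\cK$. The
proofs use the maximum principle and uniform ellipticity, so they do not cover
systems or degenerate equations.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:member}}
\begin{proof}
Let $u,u'$ be solutions for $f,f'$, and put $w=u-u'$ and $g=f-f'$.

Consider \eqref{eq:div}. Where $p=\nabla w\ne0$, put
$\zeta=a(x,\nabla u)-a(x,\nabla u')$ and
\[
A=|p|^{-2}\big((\zeta\cdot p)I+\zeta p^\top-p\zeta^\top\big).
\]
Elsewhere put $A=I$. Then $Ap=\zeta$. Where $p\ne0$, the symmetric part of $A$ is
$|p|^{-2}(\zeta\cdot p)I\ge\Lambda^{-1}I$, and the operator norm of $A$ is
$|\zeta|/|p|\le\Lambda$. Changing the arguments of $b$ one at a time gives
$b(x,u,\nabla u)-b(x,u',\nabla u')=\sigma w+\mathbf b\cdot\nabla w$ with
$0\le\sigma\le\Lambda$ and $|\mathbf b|\le\Lambda$. So (a) holds, and $w$ is
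continuous on $\Ob$ by \cite[Theorem 8.29]{GT}.

Consider \eqref{eq:nondiv}. Let $\varphi\in C^2$ touch $w$ strictly from above at
$x$, and suppose that
$\cP^-(D^2\varphi)-\Lambda|\nabla\varphi|-\Lambda\varphi^->g$ at $x$. This
inequality persists on a small ball around $x$, with $\varphi-s$ in place of
$\varphi$, for all small $s>0$. By \eqref{eq:structure}, $u'+\varphi-s$ is then a
viscosity supersolution of $F=f$ on that ball. For small $s$ it lies above $u$ on
the boundary of the ball, but it lies strictly below $u$ at $x$. This contradicts
the comparison principle and proves the first inequality in (b). The second
follows by exchanging $u$ and $u'$.

In both cases, Lemma \ref{lem:classical}(i) shows that solutions are unique. In
particular $\cG(0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:network}}
\begin{proof}
In this proof constants may depend on $M$, and $r$ is sufficiently small. The
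function $m\mapsto m+r^2m^-$ is increasing with slope at most $1$. Hence $S$ is
monotone, and
\begin{equation}\label{eq:shift}
S(v-s)\ge Sv-s\qquad\text{for all constants }s\ge0.
\end{equation}
Put $\kappa=C_1r^{\beta/2}$ with $C_1=\max\{2\Lambda+4,\,4/c_0\}$, and let
$u=\cG(f)$ and $\underline u=\cG(f-\kappa)$. By \eqref{eq:lip}, the functions
$u$, $\underline u$ and $\cG(f_k)$ are bounded in $C^\alpha(\Ob)$, and
$\norm{u-\underline u}\le C\kappa$. Nodes outside $I$ are within $2r$ of
$\partial\Omega$, so $|u|,|\underline u|\le\omega:=Cr^\alpha$ at these nodes.
Write $v_i=S^iv_0$.

\emph{Upper bound.} Let $s\ge0$ and $x\in I$, and choose $k$ as in
\eqref{eq:covered}. For $v=u+s$ we have
\[
|y_k(x)-u(x)|+|m_k(x)-s|+m_k(x)^-+r^2d_k(x)\le Cr^{2+\beta}\le\delta/2.
\]
Therefore $S(u+s)\le u+s-\delta/2$ on $I$. Outside $I$ we have
$S(u+s)=0\le u+\omega$. Since $v_0\le u+2/r$, monotonicity and induction give
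\[
v_i\le u+\max\{2/r-i\delta/2,\ \omega\}.
\]
By the choice of $n$, we obtain $v_n\le u+\omega$.

\emph{Lower bound.} We claim that $S\underline u\ge\underline u$ on $I$. Fix
$x\in I$ and any $k$, and compute $m_k=m_k(x)$ and $d_k=d_k(x)$ for
$v=\underline u$. We must show that
\begin{equation}\label{eq:three}
\big[m_k-(\underline u-y_k)(x)\big]+r^2m_k^-+r^2d_k\ge\delta.
\end{equation}
The three terms are nonnegative, so we may assume that $m_k^-<r^{\beta/2}$ and
$d_k<r^{\beta/2}$. Consider the admissible pair $w=\underline u-\cG(f_k)$,
$g=f-\kappa-f_k$. Every point of $B(x,r)$ is within $Ch$ of $B_h(x)$. By H\"older
continuity, \eqref{eq:noise} and \eqref{eq:parameters}, we have on $B(x,r)$
\[
w\le m:=m_k+Cr^3,\qquad
g+\Lambda m^-\le-\kappa+(2+\Lambda)r^{\beta/2}\le-\kappa/2.
\]
Lemma \ref{lem:classical}(iii) gives $w(x)\le m-c_0\kappa r^2/2\le m-2\delta$.
The first term in \eqref{eq:three} is therefore at least
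$2\delta-Cr^3\ge\delta$, and the claim follows.

By the claim and \eqref{eq:shift}, $S(\underline u-\omega)\ge\underline u-\omega$
on $I$. The same inequality holds outside $I$, where its left-hand side is zero.
Since $v_0\ge\underline u-\omega$, we obtain $v_n\ge\underline u-\omega$.

The two bounds give $\norm{v_n-u}_{\Omega_h}\le C(r^\alpha+r^{\beta/2})$.
Piecewise linear interpolation, with the value zero at nodes outside $\Omega$,
adds at most $Ch^\alpha$, because $u$ is bounded in $C^\alpha$ and vanishes on
$\partial\Omega$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:round}}
\begin{proof}
Put $B=B(x_0,\rho)$, $g_\tau=e+\tau\lambda\chi_{\rho/4}$ and
$w_\tau=\cG(\psi+g_\tau)-\cG(\psi)$. Since $g_\tau$ vanishes outside $B$, Lemma
\ref{lem:classical}(i) on $\Omega\setminus B$ gives
\begin{equation}\label{eq:attained}
\max_{\Ob}w_\tau^\pm=\max_Bw_\tau^\pm.
\end{equation}

Suppose first that $B(x_0,4\rho)$ contains a point of $\partial\Omega$. Take
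$\tau=0$, and fix $L\ge5$ with $C_0(5/L)^\alpha\le1/2$. We compare the points of
$B$ with that boundary point, using Lemma \ref{lem:classical}(ii) with $R=L\rho$.
By \eqref{eq:attained},
\[
\norm{w_0}\le\tfrac12\big(\norm{w_0}+L^2\rho^2\theta\lambda\big).
\]
This gives the assertion if $\theta\le L^{-2}$.

Now let $B(x_0,4\rho)$ be interior, and put $\tau_*=C_2\theta$ with a large
constant $C_2$. We claim that $m:=\max_Bw_{-\tau_*}$ is negative. Otherwise
$w_{-\tau_*}\le m$ on $\Ob$ by \eqref{eq:attained}, and $m^-=0$. We have
$g_{-\tau_*}\le\theta\lambda$ everywhere. The set $\{\chi_{\rho/4}=1\}$ contains a
ball of radius $\rho/32$, on which $g_{-\tau_*}\le-(C_2-1)\theta\lambda$. For
large $C_2$, Lemma \ref{lem:strong} gives $w_{-\tau_*}<m$ on $B$, which is a
contradiction.

By symmetry, $\min_Bw_{\tau_*}>0$. The function $\tau\mapsto\max_Bw_\tau$ is
continuous by \eqref{eq:lip}, so it vanishes for some $|\tau|\le\tau_*$. For this
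$\tau$ we have $w_\tau\le0$ on $\Ob$ by \eqref{eq:attained}, and $w_\tau$ has a
zero in $B$. Theorem \ref{thm:harnack}(ii) yields
\[
\norm{w_\tau}=\norm{w_\tau}_B\le C(1+C_2)\theta\lambda\rho^2.
\]
It remains to choose $\theta$ so small that $\tau_*\le1$ and
$C(1+C_2)\theta\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tree}}
\begin{proof}
We shall choose a constant $K\ge256$, then $M_0$, and then $\Gamma$. None of them
will depend on $\cG$, $f$, $x_0$ or $j$. We argue by induction on $j$. For $j=0$
take $\tau=0$. Then \eqref{eq:match} follows from \eqref{eq:lip} if $M_0$ is large.

Suppose that $\psi_j$ has been found. Write
\[
\rho=\rho_j,\qquad B=B(x_0,\rho),\qquad u=\cG(f),\qquad E=M_0\rho^{2+\beta}.
\]

\emph{Step 1: a feedback source.} Let $[z]$ be the truncation of $z$ to the
interval $[-2E,2E]$. By \eqref{eq:lip}, the map
\[
z\mapsto\cG\big(\psi_j-K\rho^{-2}\chi_\rho[z]\big)-u
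\]
is continuous on $C(\Ob)$, and its range is bounded in $C^\alpha(\Ob)$. By
Schauder's theorem it has a fixed point $z$. Put
$\psi_*=\psi_j-K\rho^{-2}\chi_\rho[z]$ and $w=\cG(\psi_*)-\cG(\psi_j)$, so that
$z=w+\cG(\psi_j)-u$.

Let $U=\{w>E\}$. By \eqref{eq:match}, $z>0$ on $U\cap B$, and hence
$\psi_*-\psi_j\le0$ on $U$. Lemma \ref{lem:classical}(i) shows that $U$ is empty.
In the same way $w\ge-E$. Thus $|z|\le2E$ on $B$, and the truncation is inactive
on the support of $\chi_\rho$. Since $z=\cG(\psi_*)-\cG(f)$, the pair $(z,g)$ is
admissible, where
\begin{equation}\label{eq:feedback}
g=(\psi_j-f)-K\rho^{-2}\chi_\rho z.
\end{equation}

\emph{Step 2: decay across the annulus.} Put $s=\rho K^{-1/2}$. Let $x\in\Ob$ be
such that $\chi_\rho=1$ on $B(x,2s)$, and let $m=\norm z_{B(x,2s)}$. We claim that
\begin{equation}\label{eq:decay}
|z(x)|\le\max\{(1-c_2)m,\ \rho^{2+\beta}\},
\end{equation}
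where $c_2\in(0,1/2]$ is independent of $K$ and $M_0$.

By symmetry we may assume that $z(x)\ge m/2$ and $m\ge\rho^{2+\beta}$. Then
\eqref{eq:sourcematch} gives $|\psi_j-f|\le2\rho^{-2}m\le s^{-2}m/8$ on
$B(x,2s)$, so $|g|\le2s^{-2}m$ there. Fix $c_1\in(0,1)$ with
$3C_0c_1^\alpha\le1/4$. By Lemma \ref{lem:classical}(ii) with $R=s$, we have
$z\ge m/4$ on $B(x,c_1s)$. This ball is interior, because $z$ vanishes on
$\partial\Omega$. On it $g\le-s^{-2}m/8$ by \eqref{eq:feedback}. Lemma
\ref{lem:classical}(iii) now gives $z(x)\le(1-c_0c_1^2/8)m$, which proves
\eqref{eq:decay}.

Let $\ell=\lfloor\sqrt K/16\rfloor$, so that $2\ell s\le\rho/8$. For
$0\le i\le\ell$, let $\mu_i$ be the supremum of $|z|$ over the points of $\Ob$ with
$\big||x-x_0|-\rho/2\big|\le2is$, and let $\mu_i=0$ if there are none. By
\eqref{eq:decay}, $\mu_i\le\max\{(1-c_2)\mu_{i+1},\rho^{2+\beta}\}$ for $i<\ell$.
Since $\mu_\ell\le2E$, we obtain
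\[
\mu_0\le2(1-c_2)^\ell E+\rho^{2+\beta}.
\]
On $U=\{x\in\Omega:|x-x_0|<\rho/2,\ z(x)>0\}$ we have $g\le2\rho^\beta$, and
$z\le\mu_0$ on $\overline U\setminus U$. We apply Lemma \ref{lem:classical}(i) on
$U$, and we argue likewise for $-z$. The result is
\[
\norm z_{B(x_0,\rho/2)}\le2(1-c_2)^\ell E+(1+2C_0)\rho^{2+\beta}.
\]
Fix $K$ so that $2(1-c_2)^\ell\le1/256$. Then fix $M_0\ge256(1+2C_0)$, large
enough for the case $j=0$. We conclude that
\begin{equation}\label{eq:gain}
\norm{\cG(\psi_*)-u}_{B(x_0,\rho/2)}\le E/128.
\end{equation}

\emph{Step 3: rounding.} The source $\psi_*$ is obtained from \eqref{eq:tree} by
replacing the last term with $\rho^\beta\chi(|y|)\zeta(y)$, where
\[
y=(x-x_0)/\rho,\qquad\zeta(y)=\tau-K\rho^{-2-\beta}z(x_0+\rho y).
\]
On $B$ we have $|z|\le2M_0\rho^{2+\beta}$ and $|g|\le(2+2KM_0)\rho^\beta$. By
Lemma \ref{lem:classical}(ii) with $R=\rho/8$, the $C^\alpha$ norm of $\zeta$ on
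$\{|y|\le3/4,\ x_0+\rho y\in\Ob\}$ is at most a constant $C_3$. By McShane's
theorem and truncation, $\zeta$ extends to the closed unit ball with the same bound.

By the Arzel\`a--Ascoli theorem, there is a finite set $Z$ of Lipschitz functions
on the closed unit ball such that every function of $C^\alpha$ norm at most $C_3$
is uniformly within $\theta/4$ of a member of $Z$. For example, one may take
piecewise linear functions on a fixed fine grid with nodal values in a fixed finite
set. Define
\[
\Gamma=\{\chi(|\cdot|)\zeta':\zeta'\in Z\}.
\]
Choose $\zeta'\in Z$ within $\theta/4$ of $\zeta$. Put
$\gamma_j=\chi(|\cdot|)\zeta'$ and
\[
e(x)=f(x_0)+\sum_{i\le j}\rho_i^\beta\gamma_i\Big(\frac{x-x_0}{\rho_i}\Big)-\psi_*(x).
\]
Then $e$ vanishes outside $B$, and
$\norm e\le\theta\rho^\beta/4\le\theta\rho_{j+1}^\beta$. Lemma \ref{lem:round}
with $\lambda=\rho_{j+1}^\beta$ gives $\tau'\in[-1,1]$ such that
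$\psi_{j+1}=\psi_*+e+\tau'\rho_{j+1}^\beta\chi_{\rho_{j+1}}$ satisfies
\[
\norm{\cG(\psi_{j+1})-\cG(\psi_*)}\le\rho^{2+\beta}\le E/128.
\]
The source $\psi_{j+1}$ has the form \eqref{eq:tree}. Together with
\eqref{eq:gain}, this gives
\[
\norm{\cG(\psi_{j+1})-u}_{B(x_0,\rho_{j+1})}\le E/64\le M_0\rho_{j+1}^{2+\beta},
\]
and the induction is complete.
\end{proof}

\subsection{Proof of Corollary \ref{cor:design}}
\begin{proof}
Choose $j$ with $\rho_{j+1}<3r\le\rho_j$. Let $\cF_r$ consist of all functions of
the form \eqref{eq:tree} with $x_0\in X_r$ and $\gamma_i\in\Gamma$, in which
$f(x_0)$ and $\tau$ are replaced by elements of $r^3\mathbb Z\cap[-1,1]$. Since
$j\le\log_4(1/r)$,
\[
|\cF_r|\le|X_r|\,|\Gamma|^j\,(3r^{-3})^2\le r^{-C}.
\]
The nonconstant terms of \eqref{eq:tree} have disjoint supports and uniformly
bounded $C^\beta$ norms. Hence $\cF_r\subset M_1\cK$ for large $M_1$.

Given $\cG$, $f$ and $x_0$, take $\psi_j$ from Theorem \ref{thm:tree} and round its
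two real parameters. This gives $f'\in\cF_r$ with $\norm{f'-\psi_j}\le2r^3$. Since
$\rho_j<12r$, the bounds \eqref{eq:label} follow from \eqref{eq:match},
\eqref{eq:sourcematch} and \eqref{eq:lip}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:random}}
Take $M=2M_1$ and $r=c\,\eps^{1/\min\{\alpha,\beta/2\}}$. We choose $c$ so small
that $r\le\min\{r_M,1/3\}$ and the error in Theorem \ref{thm:network} is at most
$\eps$. Every ball $B(x,2r)$ is contained in $B(x_0,3r)$ for some $x_0\in X_r$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use $\cF_r$ as the set of training inputs. By Corollary \ref{cor:design}, every
$f\in\cK$ is $M$-covered, so Theorem \ref{thm:network} gives the error bound. By
\eqref{eq:parameters} and Remark \ref{rem:size}, the quantities $N$, $|\Omega_h|$
and $1/\eta$ and the size of the network are bounded by fixed powers of $1/r$.
\end{proof}

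\begin{proof}[Proof of Theorem \ref{thm:random}]
Order the set $\cF_r$. The \emph{label} of $f\in\cK$ at $x_0\in X_r$ is the first
$f'\in\cF_r$ that satisfies \eqref{eq:label}. It is a Borel function of $f$, since
the conditions \eqref{eq:label} are closed. Suppose that, at each $x_0$, the input
$f_{N+1}$ has the same label as one of $f_1,\dots,f_N$. By the triangle inequality
$f_{N+1}$ is $M$-covered, and hence $e_N\le\eps$.

Every $N$ with $e_N>\eps$ thus produces a new pair of a center and a label. There
are at most $|X_r||\cF_r|\le C\eps^{-q}$ such pairs, which proves (i).

For (ii), fix $x_0$. At most $|\cF_r|$ of the first $N+1$ inputs have a label at
$x_0$ that is shared with none of the others. By exchangeability, $f_{N+1}$ is one
of them with probability at most $|\cF_r|/(N+1)$. Summing over $x_0\in X_r$ gives
the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
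\begin{proof}
Run the method on the solution operator $\cG_0$ of $-\Delta u+u=f$, and let
$u_1,\dots,u_N$ be the observed solutions. Define
\[
Y(x)=\{0\}\cup\{(u_k(x),\nabla u_k(x)):1\le k\le N\}\subset\Real^{d+1}
\]
and $b(x,s,p)=s+\frac12\dist((s,p),Y(x))$. This $b$ satisfies the assumptions of
\eqref{eq:div}. Let $\cG_1$ be the solution operator of
$-\Delta u+b(x,u,\nabla u)=f$. Each $u_k$ solves both equations with the same
source, so the method returns the same map for $\cG_0$ and $\cG_1$. It suffices to
find $f\in\cK$ with $\norm{\cG_0(f)-\cG_1(f)}\ge cN^{-1/(d+1)}$.

Fix $\varphi\in C_c^\infty(\Omega)$ with $\varphi=1$ on a ball $B$. Let
$u(x)=\varphi(x)(s+p\cdot x)$, where $(s,p)$ ranges over a fixed ball in
$\Real^{d+1}$ which is so small that $f=-\Delta u+u\in\cK$. Put
$D(x)=\dist((u(x),\nabla u(x)),Y(x))$. For $x\in B$, the map
$(s,p)\mapsto(u(x),\nabla u(x))$ preserves volume. The parameters with
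$D(x)\le\lambda$ therefore have measure at most $C(N+1)\lambda^{d+1}$. Hence the
mean of $D(x)$ over the parameters is at least $cN^{-1/(d+1)}$. By Fubini's theorem
we can fix $(s,p)$ such that
\begin{equation}\label{eq:far}
\int_BD\,dx\ge cN^{-1/(d+1)}.
\end{equation}

Let $\tilde u=\cG_1(f)$ and $w=u-\tilde u$. Then
\[
-\Delta w+w=g:=\tfrac12\dist\big((\tilde u,\nabla\tilde u),Y\big)\ge0.
\]
Testing with $\varphi^2$ gives $\int g\varphi^2\le C\norm w$. Testing with
$\varphi^2w$ then gives $\int\varphi^2|\nabla w|^2\le C\norm w^2$. Since
$D\le2g+|w|+|\nabla w|$, it follows that $\int_BD\le C\norm w$. Together with
\eqref{eq:far}, this is the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:parabolic}}
\begin{proof}
The proof of Lemma \ref{lem:member} applies with cylinders in place of balls,
because $\partial_t$ is linear.

The proofs of Theorems \ref{thm:network} and \ref{thm:tree}, of Corollary
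\ref{cor:design}, and of Theorems \ref{thm:main} and \ref{thm:random} use
admissible pairs only through Lemmas \ref{lem:classical} and \ref{lem:round}. The
parabolic versions of these two lemmas are established in Appendix
\ref{app:parabolic}.

The geometric facts used are the triangle inequality, a polynomial bound on
$|X_r|$, the scaling of distances under dilations, and the approximation of points
by grid nodes within distance $Ch$. They hold for the parabolic distance with the
following conventions. We have $|X_r|\le Cr^{-d-2}$. The dilation $\rho y$ means
$(\rho y',\rho^2t)$. The grid is $h\mathbb Z^d\times h^2\mathbb Z$, where $h$ is
reduced by a factor of at most two so that $T\in h^2\mathbb Z$. With these
conventions the proofs are unchanged.
\end{proof}

\appendix
\section{Estimates for elliptic equations}\label{app:elliptic}

Parts (i) and (ii) of Lemma \ref{lem:classical} are the maximum principle and the
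interior and boundary H\"older estimates, in scaled form. For case (a) of
Definition \ref{def:class}, see \cite[Theorems 8.16, 8.24 and 8.29]{GT}. For case
(b), see \cite{CCKS96,Sir10}. The constants are uniform because a Lipschitz domain
satisfies a uniform exterior cone condition, and because rescaling a set of
diameter at most $\diam\Omega$ to unit size keeps the coefficients bounded. For
$R>\diam\Omega$, part (ii) follows from (i) and the case $R=\diam\Omega$.

In case (a), let $\cL$ be the linear operator in Definition \ref{def:class}. In
case (b), let $\cL W=\cP^+(D^2W)+\Lambda|\nabla W|+\Lambda W$. We use the following
Harnack inequalities; see \cite[Theorems 8.17 and 8.18]{GT} for case (a) and
\cite{BS04} for case (b).

\begin{thm}\label{thm:harnack}
Let $B(x,4R)$ be interior.
\begin{enumerate}[(i)]
\item If $W\ge0$ and $\cL W\ge-\vartheta$ on $B(x,4R)$, where $\vartheta\ge0$, then
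\[
\Big(R^{-d}\int_{B(x,R)}W^{p_0}\Big)^{1/p_0}\le
C\Big(\min_{B(x,R)}W+R^2\vartheta\Big).
\]
Here $p_0=1$ in case (a), and $p_0$ is a positive constant in case (b).
\item If $(w,g)$ is admissible and $w\le0$ on $B(x,4R)$, then
\[
\norm w_{B(x,R)}\le C\Big(\min_{B(x,R)}|w|+R^2\norm g\Big).
\]
\end{enumerate}
\end{thm}

The next lemma is a standard quantitative form of the strong maximum principle.
With $\vartheta=0$ and $R/4$ in place of $R$, it gives Lemma
\ref{lem:classical}(iii).

\begin{lem}\label{lem:strong}
Let $(w,g)$ be admissible, let $B(x,4R)$ be interior, and let
$\vartheta,\kappa\ge0$. Suppose that $w\le m$ and $g+\Lambda m^-\le\vartheta$ on
$B(x,4R)$, and that $g+\Lambda m^-\le-\kappa$ on a ball
$B'=B(x_1,R/32)\subset B(x,R)$. Then
\[
w\le m-(c\kappa-C\vartheta)R^2\qquad\text{on }B(x,R).
\]
\end{lem}

\begin{proof}
We may assume that $\kappa>0$. In both cases $W=m-w\ge0$ satisfies
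$\cL W\ge-g-\Lambda m^-$; in case (b) this uses $w^-\le W+m^-$. So
$\cL W\ge-\vartheta$ on $B(x,4R)$ and $\cL W\ge\kappa$ on $B'$. It suffices to show
that the left-hand side in Theorem \ref{thm:harnack}(i) is at least $c\kappa R^2$.

In case (b), the function $Q(y)=c\kappa((R/32)^2-|y-x_1|^2)$ satisfies
$\cL Q<\kappa$ on $B'$ for small $c$. Hence $W-Q$ has no negative minimum inside
$B'$, and $W\ge Q$ on $B'$.

In case (a), let $Q\in H^1_0(B')$ solve $\cL Q=\kappa$. The maximum principle gives
$0\le Q\le W$ and $Q\le C\kappa R^2$. Testing with a cutoff function gives
$\norm{\nabla Q}_{L^2}\ge c\kappa R^{1+d/2}$. Testing with $Q$ gives
\[
\norm{\nabla Q}_{L^2}^2\le C\int_{B'}(\kappa Q+Q^2)\le C\kappa\int_{B'}Q.
\]
Thus $\int_{B'}W\ge c\kappa R^{d+2}$.
\end{proof}

\section{Estimates for parabolic equations}\label{app:parabolic}

\begin{lem}
Lemmas \ref{lem:classical} and \ref{lem:round} hold in the setting of Section
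\ref{ssec:parabolic}.
\end{lem}

\begin{proof}
Part (ii) of Lemma \ref{lem:classical} is the H\"older estimate up to the parabolic
boundary. See \cite[Chapter III, Section 10]{LSU68} for case (a) and
\cite{Wang92,CKS00} for case (b).

For part (i), suppose that the times of the points of $U$ lie in $[t_1,t_2]$. For
$l>\sup_{\overline U\setminus U}w^+$, the function $l+(t-t_1)\sup_Ug^+$ is a
positive supersolution on $U$ which exceeds $w$ near $\overline U\setminus U$. By
the maximum principle,
\begin{equation}\label{eq:time}
\sup_Uw\le\sup_{\overline U\setminus U}w^++(t_2-t_1)\sup_Ug^+.
\end{equation}
This implies (i), since we may take $t_2-t_1\le(\diam U)^2$.

In Lemma \ref{lem:round}, the source $e$ is supported in a time interval of length
at most $2\rho^2$. Apply \eqref{eq:time} before, during and after this interval. We
obtain $\norm{\cG(\psi+e)-\cG(\psi)}\le2\theta\lambda\rho^2$, so we may take
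$\tau=0$ and $\theta=1/2$.

For part (iii), write $x=(x',t_0)$. The function $W=m-w\ge0$ satisfies
$(\partial_t+\cL)W\ge\kappa$ on the backward cylinder
$\{|y'-x'|<R,\ t_0-R^2<t\le t_0\}$. In case (b), comparison with
$c\kappa(R^2-|y'-x'|^2-(t_0-t))$ for small $c$ gives $W(x)\ge c\kappa R^2$.

In case (a), put $t_1=t_0-\nu R^2$ with a small $\nu>0$. Let $Q$ solve
$(\partial_t+\cL)Q=\kappa$ on $\{|y'-x'|<R,\ t_1<t\le t_0\}$, with zero initial and
lateral values. Then $0\le Q\le\min\{W,\kappa(t-t_1)\}$. Extend
$V=\kappa(t-t_1)-Q$ by zero to $t<t_1$. On the whole backward cylinder we have
$0\le V\le\kappa\nu R^2$ and $|(\partial_t+\cL)V|\le\Lambda\kappa\nu R^2$. The
interior H\"older estimate gives
\[
V(x',t_0)=V(x',t_0)-V(x',t_1)\le C\nu^{\alpha/2}\kappa\nu R^2.
\]
For a fixed small $\nu$, it follows that $W(x)\ge Q(x)\ge\kappa\nu R^2/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM24} B.~Adcock, N.~Dexter and S.~Moraga, Optimal deep learning of
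holomorphic operators between Banach spaces, \emph{Adv. Neural Inf. Process. Syst.}
37 (2024).

\bibitem{AOT14} A.~Azouani, E.~Olson and E.~S.~Titi, Continuous data assimilation
using general interpolant observables, \emph{J. Nonlinear Sci.} 24 (2014).

\bibitem{BS91} G.~Barles and P.~E.~Souganidis, Convergence of approximation schemes
for fully nonlinear second order equations, \emph{Asymptotic Anal.} 4 (1991).

\bibitem{BH03} M.~Bebendorf and W.~Hackbusch, Existence of $\mathcal H$-matrix
approximants to the inverse FE-matrix of elliptic operators with
$L^\infty$-coefficients, \emph{Numer. Math.} 95 (2003).

\bibitem{BHOT24} N.~Boull\'e, D.~Halikias, S.~E.~Otto and A.~Townsend, Operator
learning without the adjoint, \emph{J. Mach. Learn. Res.} 25 (2024).

\bibitem{BHT23} N.~Boull\'e, D.~Halikias and A.~Townsend, Elliptic PDE learning is
provably data-efficient, \emph{Proc. Natl. Acad. Sci. USA} 120 (2023).

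\bibitem{BT23} N.~Boull\'e and A.~Townsend, Learning elliptic partial differential
equations with randomized linear algebra, \emph{Found. Comput. Math.} 23 (2023).

\bibitem{BS04} J.~Busca and B.~Sirakov, Harnack type estimates for nonlinear
elliptic systems and applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 21 (2004).

\bibitem{CCKS96} L.~Caffarelli, M.~G.~Crandall, M.~Kocan and A.~\'Swi\c ech, On
viscosity solutions of fully nonlinear equations with measurable ingredients,
\emph{Comm. Pure Appl. Math.} 49 (1996).

\bibitem{CS08} L.~Caffarelli and P.~E.~Souganidis, A rate of convergence for
monotone finite difference approximations to fully nonlinear, uniformly elliptic
PDEs, \emph{Comm. Pure Appl. Math.} 61 (2008).

\bibitem{CS26} J.~Chen and D.~Sanz-Alonso, Convergence rates for learning
pseudo-differential operators, arXiv:2601.04473.

\bibitem{CLLW22} S.~Chen, Q.~Li, J.~Lu and S.~J.~Wright, Manifold learning and
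nonlinear homogenization, \emph{Multiscale Model. Simul.} 20 (2022).

\bibitem{CC95} T.~Chen and H.~Chen, Universal approximation to nonlinear operators
by neural networks with arbitrary activation functions and its application to
dynamical systems, \emph{IEEE Trans. Neural Netw.} 6 (1995).

\bibitem{CM97} T.~H.~Colding and W.~P.~Minicozzi II, Harmonic functions on
manifolds, \emph{Ann. of Math.} 146 (1997).

\bibitem{CKLS99} M.~G.~Crandall, M.~Kocan, P.-L.~Lions and A.~\'Swi\c ech, Existence
results for boundary problems for uniformly elliptic and parabolic fully nonlinear
equations, \emph{Electron. J. Differential Equations} 1999, No.~24.

\bibitem{CKS00} M.~G.~Crandall, M.~Kocan and A.~\'Swi\c ech, $L^p$-theory for fully
nonlinear uniformly parabolic equations, \emph{Comm. Partial Differential Equations}
25 (2000).

\bibitem{DSLZK21} B.~Deng, Y.~Shin, L.~Lu, Z.~Zhang and G.~E.~Karniadakis,
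Convergence rate of DeepONets for learning operators arising from
advection-diffusion equations, arXiv:2102.10621.

\bibitem{GO26} E.~Gallmeier and S.~E.~Otto, Efficient approximation of structured
linear operators using randomized one-sided queries, arXiv:2610.07513.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Springer, 2001.

\bibitem{GLT25} P.~Grohs, S.~Lanthaler and M.~Trautner, Theory-to-practice gap for
neural networks and neural operators, arXiv:2503.18219.

\bibitem{GS19} N.~Guillen and R.~W.~Schwab, Min-max formulas for nonlocal elliptic
operators, \emph{Calc. Var. Partial Differential Equations} 58 (2019).

\bibitem{HLXZ20} J.~He, L.~Li, J.~Xu and C.~Zheng, ReLU deep neural networks and
linear finite elements, \emph{J. Comput. Math.} 38 (2020).

\bibitem{HWZ26} L.~D.~Hoang, S.~Wang and J.~Zech, Minimax operator learning for
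holomorphic maps between Hilbert spaces, arXiv:2610.07295.

\bibitem{IL90} H.~Ishii and P.-L.~Lions, Viscosity solutions of fully nonlinear
second-order elliptic partial differential equations, \emph{J. Differential
Equations} 83 (1990).

\bibitem{KLM24} N.~B.~Kovachki, S.~Lanthaler and H.~Mhaskar, Data complexity
estimates for operator learning, arXiv:2405.15992.

\bibitem{LSU68} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva,
\emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Lu21} L.~Lu, P.~Jin, G.~Pang, Z.~Zhang and G.~E.~Karniadakis, Learning
nonlinear operators via DeepONet based on the universal approximation theorem of
operators, \emph{Nat. Mach. Intell.} 3 (2021).

\bibitem{McS34} E.~J.~McShane, Extension of range of functions, \emph{Bull. Amer.
Math. Soc.} 40 (1934).

\bibitem{MP16} H.~N.~Mhaskar and T.~Poggio, Deep vs. shallow networks: an
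approximation theory perspective, \emph{Anal. Appl.} 14 (2016).

\bibitem{SO24} F.~Sch\"afer and H.~Owhadi, Sparse recovery of elliptic solvers from
matrix-vector products, \emph{SIAM J. Sci. Comput.} 46 (2024); arXiv:2110.05351.

\bibitem{Sir10} B.~Sirakov, Solvability of uniformly elliptic fully nonlinear PDE,
\emph{Arch. Ration. Mech. Anal.} 195 (2010).

\bibitem{Wang92} L.~Wang, On the regularity theory of fully nonlinear parabolic
equations I, II, \emph{Comm. Pure Appl. Math.} 45 (1992).

\end{thebibliography}
\end{document}
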